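# Proper real analytic groupoids: metrics, linearization and holomorphic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes and Jiang proved that s-proper real analytic groupoids are analytically linearizable around invariant submanifolds and admit holomorphic extensions. They left the proper case open. We prove both theorems for all proper groupoids. We also prove Cartan's Theorem B for such groupoids, construct analytic $n$-metrics on them, and show that every proper analytic action of a Lie group preserves an analytic Riemannian metric.

## 1. Introduction

Manifolds, including arrow manifolds, are Hausdorff and second countable. "Analytic" means real analytic. Source fibres need not be connected. A Lie groupoid $\mathcal G\rightrightarrows M$ is *proper* if $(t,s):\mathcal G\to M\times M$ is proper, and *s-proper* if $s$ is proper. The *linear model* around an invariant submanifold $S$ is $\mathcal G_S\ltimes\nu_S$, where $\mathcal G_S=s^{-1}(S)$ and $\nu_S$ is the normal bundle.

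### Previous results

Smooth proper groupoids are linearizable around orbits (Weinstein [We], Zung [Zu], Crainic–Struchiner [CS]). Del Hoyo and Fernandes [dHF] extended this to invariant submanifolds, using 2-metrics. Martínez Torres [MT] showed that every proper Lie groupoid has a compatible analytic structure.

The best analytic results we know are those of Fernandes and Jiang [FJ]. An **s-proper** analytic groupoid has an analytic 2-metric, is analytically linearizable around invariant submanifolds, and has a holomorphic extension. Their method integrates over compact source fibres, and they ask how much survives in the proper case.

Invariant analytic metrics for proper actions of a Lie group $G$ are known when $G$ is a closed subgroup of a Lie group with finitely many components [IK, K1]. Analytic metrics on orbifolds were constructed in [K2].

### New results

**Theorem 1.** *Let $\mathcal G\rightrightarrows M$ be an analytic groupoid and $S\subset M$ an invariant embedded analytic submanifold.*

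*(a) If $\mathcal G$ is proper, there are open neighbourhoods $D\subset\nu_S$ and $M'\subset M$ of $S$ and an analytic isomorphism $(\mathcal G_S\ltimes\nu_S)|_D\cong\mathcal G|_{M'}$ which is the identity on $\mathcal G_S$.*

*(b) If only $\mathcal G_S\rightrightarrows S$ is assumed proper, the same holds with $\mathcal G|_{M'}$ replaced by an open subgroupoid of $\mathcal G$.*

An *$n$-metric* [dHF] is an $S_{n+1}$-invariant Riemannian metric on the space $\mathcal G^{(n)}$ of composable $n$-tuples for which the face maps are Riemannian submersions.

**Theorem 2.** *Every proper analytic groupoid admits an analytic $n$-metric, for every $n$.*

**Theorem 3.** *Every proper analytic groupoid admits a full holomorphic extension in the sense of [FJ].*

The definition is recalled in §6. Our substitute for averaging is the following result. Part (a) is an analytic counterpart of Crainic's smooth vanishing theorem [Cr].

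**Theorem 4.** *Let $\mathcal G\rightrightarrows M$ be a proper analytic groupoid and $\mathcal F$ an equivariant coherent analytic sheaf on $M$.*

*(a) The cohomology $H^n(\mathcal G,\mathcal F)$ of analytic cochains vanishes for $n>0$.*

*(b) The sheaf $\operatorname{Sym}^2\mathcal F$ has an invariant analytic section which is positive definite on the dual of every fibre $\mathcal F(x)=\mathcal F_x/\mathfrak m_x\mathcal F_x$.*

Applying (b) to $G\ltimes M$ and $\mathcal F=TM$ gives:

**Corollary 5.** *Every proper analytic action of a Lie group preserves an analytic Riemannian metric.*

Unlike in the s-proper case, the neighbourhoods in Theorem 1 cannot always be invariant. A counterexample is the submersion groupoid of a linear projection $\mathbb R^2\setminus\{0\}\to\mathbb R$, around the disconnected fibre.

We prove Theorem 4 by embedding the orbit space in a Stein space. For group actions, complexifying the quotient is an idea of Heinzner, Huckleberry and Kutzschebauch [HHK]. Theorem 4(b) gives a metric transverse to the orbits. Obstruction theory and Theorem 4(a) lift it to compatible symmetric tensors on the nerve, and an explicit correction makes these positive definite.

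## 2. Preliminaries

Besides standard Stein theory, we use the following results.

**(F1)** [Ca, Gr] On an analytic manifold, coherent sheaves have no higher cohomology. Analytic vector bundles have analytic metrics. Their continuous sections can be approximated by analytic ones to within any positive continuous function.

**(F2)** [N1, N2] A reduced complex space with a smooth strictly plurisubharmonic (psh) exhaustion is Stein. A finite-dimensional reduced Stein space has a proper injective holomorphic map to some $\mathbb C^d$.

**(F3)** (Kempf–Ness, Neeman; see [Sc].) Let $V$ be an orthogonal representation of a compact Lie group $K$. Let $p:V_{\mathbb C}\to\mathbb C^m$ be given by generators of the invariant polynomials. Then $Q=p(V_{\mathbb C})$ is a closed subvariety. The set $\mathrm{KN}$ of vectors of minimal norm in their $K_{\mathbb C}$-orbit is closed, and $p$ induces a homeomorphism $\mathrm{KN}/K\to Q$.

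We also need two shrinking lemmas.

**Lemma 2.1.** *Let $Z$ be closed in a space $T$, and let $(O_i)$ be a locally finite family of open sets covering $Z$. Let $N_{ijk}$ be open neighbourhoods of $Z\cap\bar O_i\cap\bar O_j\cap\bar O_k$, with repeated indices allowed. After replacing $T$ by a neighbourhood of $Z$, the $O_i$ cover $T$ and $O_i\cap O_j\cap O_k\subset N_{ijk}$.*

*Proof.* Delete from $\bigcup O_i$ the locally finite union of the closed sets $(\bar O_i\cap\bar O_j\cap\bar O_k)\setminus N_{ijk}$. ∎

In particular, locally defined extensions of maps, bundles or coherent sheaves glue on a neighbourhood of $Z$ whenever the gluing identities hold as germs along $Z$.

**Lemma 2.2.** *Let $S$ be a closed invariant set for a Lie groupoid $\mathcal G\rightrightarrows M$. Let $Z\subset\mathcal G^{(n)}$ be disjoint from $\mathcal G_S^{(n)}$, with proper vertex map $Z\to M^{n+1}$. Then $S$ has an open neighbourhood $M'$ such that no element of $Z$ has all its vertices in $M'$.*

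*Proof.* Take a compact exhaustion $\emptyset=C_0\subset C_1\subset\cdots$ of $M$ with $C_k\subset\operatorname{int}C_{k+1}$. Let $D_k$ be the set of vertices of those elements of $Z$ whose vertices all lie in $C_k$. It is compact, and it misses $S$ by invariance. Put
$$M'=M\setminus\bigcup_k\,(D_k\setminus\operatorname{int}C_{k-1}).$$
The union is locally finite, so $M'$ is open. Given an element of $Z$, take the least $k$ such that $C_k$ contains its vertices. One of them lies in $D_k\setminus C_{k-1}$. ∎

## 3. Metrics, linearization and slices

This section adapts arguments of [dHF, FJ] to the form we need.

For a finite nonempty set $I$, let $\mathcal G^I$ be the manifold of families of arrows $g_{ij}:x_j\to x_i$, for $i,j\in I$, with $g_{ij}g_{jk}=g_{ik}$. Thus $\mathcal G^{(n)}=\mathcal G^{[n]}$, where $[n]=\{0,\dots,n\}$. A map $\alpha:J\to I$ induces $r_\alpha:\mathcal G^I\to\mathcal G^J$. For an inclusion we write $r_J$; this is a surjective submersion.

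Let $A$ be the Lie algebroid and $\rho$ its anchor. The groupoid acts on $\mathcal G^I$ by moving the $i$-th vertex. Write $a_i:A_{x_i}\to T_g\mathcal G^I$ for the infinitesimal action. Then $dr_J\circ a_i=a_i$ for $i\in J$, and
$$\ker dr_J=\bigoplus_{i\notin J}a_i(A_{x_i}).$$
When $|I|=1$ we have $a_i=\rho$.

Fix an analytic left inverse $\omega:T\mathcal G\to t^*A$ of the infinitesimal action at the target. Let $\omega_{ij}$ be its pullback by $g\mapsto g_{ij}$. For $i\neq j$ we have $\omega_{ij}a_i=\mathrm{id}$, and $\omega_{ij}a_l=0$ if $l\ne i,j$.

A **system** is a family of quadratic forms $\sigma_I$ on the bundles $T^*\mathcal G^I$ such that
$$\sigma_I(dr_\alpha^*\xi)=\sigma_J(\xi)\qquad\text{for every injection }\alpha:J\to I.$$
If $\sigma_{[n]}$ is positive definite, its dual is an $n$-metric. Sections $h$ of $\operatorname{Sym}^2A$ and $b$ of $t^*A\otimes s^*A$ define systems
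$$\kappa(h)_I(\xi)=\sum_i h(a_i^*\xi),\qquad \beta(b)_I(\xi)=\sum_{i\ne j}b_{g_{ij}}(a_i^*\xi,a_j^*\xi).$$

Call $\sigma$ *transversally positive* if $\sigma_{[0]}$ is positive definite on each $\ker\rho_x^*$. A covector killed by all the $a_i^*$ is the pullback of an element of $\ker\rho^*$ by a vertex map. Hence:

$(*)$ If $\sigma$ is transversally positive and $h>0$, then $\sigma_I$ is positive definite on the null space of the semidefinite form $\kappa(h)_I$.

**Lemma 3.1** ([FJ]). *An s-proper analytic groupoid has an analytic 2-metric.*

*Proof.* We include the argument because [FJ] assumes connected source fibres. On $\mathcal G^{I\sqcup\{*\}}$, the map $(dx_*,(\omega_{i*})_{i\in I})$ identifies the tangent space with $T_{x_*}M\oplus\bigoplus_i A_{x_i}$. Push a fixed positive analytic section of $\operatorname{Sym}^2TM$ from the first summand to $T\mathcal G^I$ by $dr_I$. Then integrate over the compact fibres $s^{-1}(x_i)$ of $r_I$, using a right-invariant positive analytic density.

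By invariance the result is independent of $i$, and it defines a system $\sigma$. It is analytic by [FJ, Appendix A]. It is semidefinite, and it is transversally positive because $t$ is a submersion. By $(*)$, $\sigma+\kappa(h)$ is positive definite for any analytic $h>0$. ∎

**Lemma 3.2.** *Theorem 1(a) holds for proper groupoids which have an analytic 2-metric.*

*Proof.* Restricting to an open set, we may assume that $S$ is closed. For $n\le2$, let $\nu_n$ be the normal bundle of $\mathcal G_S^{(n)}$. These bundles form the beginning of the nerve of the linear model, which is proper. The normal exponential map $e_n$ is an analytic open embedding on a neighbourhood $D_n$ of the zero section. Normal vectors are horizontal for every face map, and horizontal geodesics project to geodesics. So the $e_n$ commute with the face maps.

Apply Lemma 2.2 to the complements of the $D_n$. We get a neighbourhood $D$ of $S$ with $\nu_n|_D\subset D_n$ for $n\le2$. Then $e_1$ maps $\nu_1|_D$ isomorphically onto an open subgroupoid of $\mathcal G$. By Lemma 2.2 again, this subgroupoid contains some $\mathcal G|_{M'}$. Replace $D$ by $D\cap e_0^{-1}(M')$. ∎

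**Corollary 3.3.** *If $\mathcal G$ is proper, each $x\in M$ lies on an analytic submanifold $B$, transverse to the orbits, with $\mathcal G|_B\cong K\ltimes B$ analytically. Here $K$ is compact, and $B$ is identified with a ball centred at $x=0$ in an orthogonal representation $V$.*

*Proof.* Restrict $\mathcal G$ to a small analytic disc through $x$, complementary to the orbit. The restriction is proper and fixes $x$. By smooth linearization [CS], it is s-proper over a smaller neighbourhood of $x$. Apply Lemmas 3.1 and 3.2 with $S=\{x\}$. ∎

We call $B$ a *slice*.

## 4. The orbit space

In this section $\mathcal G$ is proper. The orbit map $\pi:M\to X$ is open, and $X$ is locally compact, Hausdorff and second countable. Write $M_U=\pi^{-1}(U)$.

An *equivariant* coherent sheaf $\mathcal F$ carries an isomorphism $s^*\mathcal F\cong t^*\mathcal F$ satisfying the cocycle identity. Its pullbacks to $\mathcal G^{(n)}$ by the vertex maps are therefore identified. Their sections form the usual complex $C^n(\mathcal G,\mathcal F)$. Let $\mathcal F^{\mathcal G}$ be the sheaf $U\mapsto H^0(\mathcal G|_{M_U},\mathcal F)$ on $X$. Put $\mathcal A=\mathcal O_M^{\mathcal G}\otimes\mathbb C$, the sheaf of complex-valued invariant analytic functions.

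### Local structure

**Lemma 4.1.** *Let $B$ be a $K$-invariant open subset of a slice and $U=\pi(B)$. Then $H^n(\mathcal G|_{M_U},\mathcal F)\cong H^n(K\ltimes B,\mathcal F|_B)$, and this vanishes for $n>0$.*

*Proof.* Let $N\to N_0$ be a surjective analytic submersion and $\mathcal E$ a coherent sheaf on $N_0$. The complex of sections of the pullbacks of $\mathcal E$,
$$0\to\Gamma(N_0)\to\Gamma(N)\to\Gamma(N\times_{N_0}N)\to\cdots,$$
is exact. Indeed, local sections of the submersion contract the corresponding complex of sheaves on $N_0$, and these sheaves are acyclic by (F1).

Consider the double complex of sections of $\mathcal F$ over the part of $\mathcal G^{[a]\sqcup[b]}$ where the first $a+1$ vertices lie in $M_U$ and the others lie in $B$. Its augmented rows and columns are of the above form. This gives the isomorphism.

For $\mathrm{pr}:K\times N\to N$ and $\mathcal E$ coherent on $N$, a local presentation and (F1) give $\mathrm{pr}_*\mathrm{pr}^*\mathcal E=\mathrm{pr}_*\mathcal O\otimes\mathcal E$. Haar integration therefore defines a map $\mathrm{pr}_*\mathrm{pr}^*\mathcal E\to\mathcal E$. It is translation invariant and natural in $N$ and $\mathcal E$. Integration over the first vertex then gives the usual contraction of $C^\bullet(K\ltimes B,\mathcal F|_B)$ in positive degrees. ∎

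The same averaging, together with (F1), shows that taking invariants is exact on equivariant coherent sheaves over $B$.

For a slice $B\subset V$, choose real generators $p=(p_1,\dots,p_m)$ of the invariants, with $p_1(z)=z\cdot z$. Then
$$|z|^2=\operatorname{Re}p_1(z)+2|\operatorname{Im}z|^2.\tag{1}$$
So $V\subset\mathrm{KN}$, and $p$ identifies $U=B/K$ with a locally closed subset of $Q$ contained in $\mathbb R^m$. For $v\in V$ put
$$\Omega(v,\epsilon)=\{z\in V_{\mathbb C}:\ |\operatorname{Im}z|<\epsilon,\ \|p(z)-p(v)\|_\infty<\epsilon\}.$$
The sets defined by the corresponding non-strict inequalities are compact by (1). They are polynomially convex, and they decrease to $Kv$ as $\epsilon\to0$. In particular the $\Omega(v,\epsilon)$ form a neighbourhood basis of $Kv$.

**Lemma 4.2** (cf. [Lu]). *Pullback by $p$ gives $\mathcal O_Q|_U\cong\mathcal A|_U$. For every equivariant coherent $\mathcal F$, the $\mathcal A$-module $\mathcal F^{\mathcal G}\otimes\mathbb C$ is coherent.*

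*Proof.* By (F3), $p(\Omega(v,\epsilon))$ is a neighbourhood of $p(v)$ in the reduced space $Q$. This and the identity principle on $V_{\mathbb C}$ give injectivity.

An invariant analytic germ along $Kv$ extends holomorphically. By the Oka–Weil theorem and averaging, it is a uniform limit of polynomials in $p$ on some $\Omega(v,\epsilon)$. These polynomials converge uniformly near $p(v)$ in $Q$, so their limit is holomorphic there. This gives surjectivity. In particular $\mathcal A$ is coherent.

Next consider $\mathcal O_B\otimes W$, for an orthogonal representation $W$. Choose generators of the invariants of $V\oplus W$ that are homogeneous in $w\in W$. Let $\langle F_a(z),w\rangle$, $1\le a\le r$, be those of degree one. Given an equivariant germ $F$ along $Kv$, apply the first assertion to $\langle F(z),w\rangle$ at $(v,0)$, and differentiate in $w$ at $0$. This shows that the $F_a$ generate the sheaf of equivariant maps to $W_{\mathbb C}$ over $\mathcal A$. The $F_a$ are real on $V$, so $F\mapsto(\langle F,F_a\rangle)_a$ embeds this finitely generated sheaf in $\mathcal A^r$. Hence it is coherent.

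For general $\mathcal F$, take $W=\mathcal F(0)$. Choose a map $\mathcal O_B\otimes W\to\mathcal F|_B$ near $0$ inducing the identity on the fibre, and average it. By Nakayama's lemma it is surjective near $0$. Repeating this for the kernel gives an equivariant presentation
$$\mathcal O_B\otimes W'\to\mathcal O_B\otimes W\to\mathcal F|_B\to0$$
on a smaller ball. Taking invariants proves coherence near $\pi(0)$, which is an arbitrary point of $X$. ∎

### A Stein complexification

The next proof follows the methods of Whitney–Bruhat [WB] and Grauert [Gr].

**Proposition 4.3.** *$X$ is a closed subset of a finite-dimensional reduced complex space $Y$ with $\mathcal O_Y|_X=\mathcal A$. It has a basis of Stein neighbourhoods in $Y$.*

*Proof. Gluing.* Take a locally finite cover of $X$ by relatively compact images $U_i$ of slices, and compact sets $C_i\subset U_i$ covering $X$. The invariants $p^i$ embed $U_i$ as a closed subset of a complex space $Q_i$, open in the variety of (F3).

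By Lemma 4.2, the coordinate changes extend to holomorphic maps $\phi_{ji}$ from a neighbourhood of $U_i\cap U_j$ in $Q_i$ to $Q_j$. They satisfy the cocycle identity as germs. After shrinking, they are biholomorphisms between open sets which meet $U_i$ and $U_j$ exactly in $U_i\cap U_j$. We arrange that $\phi_{ii}=\mathrm{id}$, that $\phi_{ij}=\phi_{ji}^{-1}$, and that $\phi_{ji}$ is empty when $U_i\cap U_j$ is.

The graph $\Gamma_{ij}\subset Q_i\times Q_j$ of $\phi_{ji}$ is locally closed. It contains the diagonal copy $\Delta_{ij}$ of $U_i\cap U_j$, which is closed because $X$ is Hausdorff. Intersect $\Gamma_{ij}$, symmetrically in $i,j$, with a neighbourhood of $\Delta_{ij}$ whose closure misses $\bar\Gamma_{ij}\setminus\Gamma_{ij}$. Afterwards
$$\bar\Gamma_{ij}\cap(U_i\times U_j)=\Delta_{ij}.$$
So the closed set $\bar\Gamma_{ij}\setminus\Gamma_{ij}$ misses $C_i\times C_j$. By the cocycle identity, the closure of
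$$\{(a,b,c):(a,b)\in\Gamma_{ij},\ (b,c)\in\Gamma_{jk},\ (a,c)\notin\Gamma_{ik}\}$$
misses $C_i\times C_j\times C_k$.

Each index occurs in only finitely many nonempty sets of these two kinds. By compactness, there are open sets $W_i\supset C_i$ in $Q_i$ whose products miss all of them. The $\Gamma_{ij}$ then define an open equivalence relation on $\bigsqcup W_i$ with closed graph. The quotient $Y$ is a Hausdorff complex space, and the sets $W_i\cap U_i$ glue to a closed copy of $X$.

*Stein neighbourhoods.* Choose smooth functions $\chi_i\ge0$, compactly supported in $W_i$ and positive on $C_i$. Put $u_i=\chi_i|\operatorname{Im}p^i|^2$. In a local embedding at $x\in X$, extend $p^i$ holomorphically and $\chi_i$ smoothly. Since $p^i(x)$ is real, the Levi form of $u_i$ at $x$ is $\frac12\chi_i(x)|dp^i|^2\geq 0$. For $x\in C_i$ it is positive definite in the embedding $p^i$.

Hence $u=\sum u_i$ is strictly psh near $X$. So is $\psi=\psi_0+\sum c_iu_i$, where $\psi_0\ge0$ is a smooth exhaustion of $Y$ and the constants $c_i$ are large enough.

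Let $N$ be any open neighbourhood of $X$ on which both are strictly psh. Take a locally finite family in $Y$ of bump functions $\theta_k\ge0$, $k\geq1$, compactly supported in $N$, with $\sum\theta_k>0$ on $X$. Choose $\delta_k>0$ so that $2^{-k}u-\delta_k\theta_k$ is strictly psh on $N$, and put $\epsilon=\sum\delta_k\theta_k$. Then $u-\epsilon$ is psh on $N$. The set $\{u<\epsilon\}$ contains $X$, has closure in $N$, and has the strictly psh exhaustion $\psi+1/(\epsilon-u)$. It is Stein by (F2). ∎

Restrict a map given by (F2) to $X$, and take real and imaginary parts. We obtain a proper injective map
$$\Phi:X\to\mathbb R^d\tag{2}$$
whose components are sections of $\mathcal A$.

### Proof of Theorem 4

**(a)** A coherent $\mathcal A$-module extends coherently to a neighbourhood of $X$ in $Y$: extend local presentations and gluing maps, and use Lemma 2.1. Its cohomology on $X$ is the direct limit of the cohomologies on Stein neighbourhoods, so it vanishes in positive degrees. By Lemma 4.2, $H^n(X,\mathcal F^{\mathcal G})=0$ for $n>0$.

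The sheaves $U\mapsto C^n(\mathcal G|_{M_U},\mathcal F)$ resolve $\mathcal F^{\mathcal G}$, by Lemma 4.1. They are acyclic by (F1) and the Leray spectral sequence. Hence $H^n(\mathcal G,\mathcal F)=H^n(X,\mathcal F^{\mathcal G})=0$ for $n>0$.

**(b)** Choose a Stein neighbourhood $\Omega$ of $X$ to which $\mathcal S=(\operatorname{Sym}^2\mathcal F)^{\mathcal G}\otimes\mathbb C$ and $\Phi$ extend, with $|\operatorname{Im}\Phi|<1$. Inequalities below refer to quadratic forms on the spaces $\mathcal F(x)^*$.

A local presentation exhibits the union of these spaces as a closed subset of a vector bundle. So positivity of a section is an open condition on $x$. Likewise, the ratio of a section to a positive continuous form is locally bounded.

Given $x\in M$, averaging on a slice gives a germ of $\mathcal S$ which is positive at $x$. By Cartan's Theorem A, some section of $\mathcal S$ over $\Omega$ has the same value at $x$. Thus there are sections $s_j\in\Gamma(\Omega,\mathcal S)$, $j\ge1$, and continuous functions $\chi_j\ge0$ on $X$, with compact and locally finite supports, such that
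$$\gamma=\sum_j\chi_j\operatorname{Re}s_j>0.$$

We may assume that $|\operatorname{Re}s_j|\le\gamma$ everywhere. To arrange this, multiply $s_j$ by $\exp(-P_j(\Phi\cdot\Phi))$ and divide $\chi_j$ by the same function. Here $P_j$ is a real entire function growing fast enough on $[0,\infty)$.

Using (2), extend the $\chi_j$ to continuous functions on $\mathbb R^d$ with compact, locally finite supports. As in Whitney's approximation theorem, consider the entire functions
$$f_j(\zeta)=(\lambda_j/\pi)^{d/2}\int_{\mathbb R^d}\chi_j(y)\,e^{-\lambda_j(\zeta-y)\cdot(\zeta-y)}\,dy .$$
As $\lambda_j\to\infty$, the function $f_j$ tends uniformly to $\chi_j$ on $\mathbb R^d$. It tends uniformly to $0$ on
$$D_j=\{\zeta:\ |\operatorname{Im}\zeta|\le1,\ \operatorname{dist}(\operatorname{Re}\zeta,\operatorname{supp}\chi_j)\ge2\}.$$

The Fréchet topology of $\Gamma(\Omega,\mathcal S)$ is defined by increasing seminorms satisfying $\|fs\|_k\le\sup_{L_k}|f|\cdot\|s\|_k$, with $L_k\subset\Omega$ compact. Choose $\lambda_j$ so that
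$$\sup_{\mathbb R^d}|f_j-\chi_j|\le2^{-j-1},\qquad \sup_{D_j}|f_j|\cdot\|s_j\|_j\le2^{-j}.$$
For fixed $k$ we have $\Phi(L_k)\subset D_j$ for all large $j$. Therefore $\sum f_j(\Phi)s_j$ converges in $\Gamma(\Omega,\mathcal S)$. Its real part on $M$ is invariant, analytic, and at least $\gamma/2$. ∎

## 5. Analytic metrics and linearization

**Proposition 5.1.** *A proper analytic groupoid has a transversally positive analytic system.*

*Proof.* The coherent sheaf $\mathcal N=\operatorname{coker}\rho$ is equivariant, because $ds$ and $dt$ identify $T\mathcal G/(\ker ds+\ker dt)$ with $s^*\mathcal N$ and $t^*\mathcal N$. Also $\mathcal N(x)^*=\ker\rho_x^*$. Take the positive invariant section of $\operatorname{Sym}^2\mathcal N$ given by Theorem 4(b). By (F1), it lifts to an analytic section $\sigma_0$ of $\operatorname{Sym}^2TM$.

Put $E_q=\operatorname{Sym}^2T\mathcal G^{(q)}$. Let $\varepsilon_i:[q-1]\to[q]$ be the cofaces and $d_i=\operatorname{Sym}^2dr_{\varepsilon_i}$. We shall construct analytic sections $\sigma_q$ of $E_q$ with
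$$d_i\sigma_q=\sigma_{q-1}\circ r_{\varepsilon_i}\qquad(0\le i\le q).\tag{3}$$

*Step 1: the obstruction sheaves.* On $\mathcal G^{(n)}$ define a complex of analytic vector bundles by
$$L^n_q=\bigoplus_{\alpha:[q]\to[n]}r_\alpha^*E_q,\qquad \partial(\alpha,e)=\sum_i(-1)^i(\alpha\varepsilon_i,d_ie),$$
where $\alpha$ runs over nondecreasing maps. A nondecreasing $\theta:[m]\to[n]$ gives a chain map $r_\theta^*L^m\to L^n$, $(\alpha,e)\mapsto(\theta\alpha,e)$, functorially in $\theta$. The alternating sum over cofaces is an operator $\delta:\Gamma(L^{n-1})\to\Gamma(L^n)$ with $\delta^2=0$ and $\delta\partial=\partial\delta$.

Locally on $\mathcal G^{(n)}$, choose analytic families of subspaces $H_i\subset T_{g_{i0}}\mathcal G$ complementary to both $\ker ds$ and $\ker dt$. A tangent vector at $r_\alpha g$ is a simplex $(\xi_{ab})$ of the tangent groupoid $T\mathcal G$. Let $h_a\in H_{\alpha(a)}$ be the unique vector whose target is the $a$-th vertex of this simplex. The map
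$$(\xi_{ab})\mapsto(h_a^{-1}\xi_{ab}h_b)$$
is a linear isomorphism onto the tangent space at the constant simplex at $x_0$. It commutes with all simplicial operators.

Thus, locally,
$$L^n_q\cong\mathbb Z[\Delta^n_q]\otimes F_q\tag{4}$$
as simplicial sheaves, where $F=x_0^*L^0$. The simplex $\Delta^n$ is simplicially contractible, so the summation map $L^n\to F$ is a quasi-isomorphism. Its composite with each vertex inclusion $x_i^*L^0\to L^n$ is an isomorphism. Hence the vertex inclusions are quasi-isomorphisms.

Let $\mathcal H_q$ be the $q$-th homology sheaf of $L^0$. It is coherent. Pullback by a submersion is exact, so we get canonical isomorphisms $x_i^*\mathcal H_q\cong\mathcal H_q(L^n)$. The cases $n=1,2$ make $\mathcal H_q$ equivariant. By functoriality,
$$\big(\Gamma(\mathcal H_q(L^\bullet)),\delta\big)=C^\bullet(\mathcal G,\mathcal H_q).$$
The splitting $T\mathcal G|_M=TM\oplus A$ gives $\mathcal H_0=\operatorname{Sym}^2TM/(\rho(A)\cdot TM)=\operatorname{Sym}^2\mathcal N$. The two equivariant structures agree, since both identify $d_0e$ with $d_1e$ for $e\in E_1$.

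*Step 2: two facts about a simplicial abelian group $F$.*

(i) Every homology class is represented by an element all of whose faces vanish.

(ii) Suppose $e_0,\dots,e_n\in F_{n-1}$ satisfy $d_ie_j=d_{j-1}e_i$ for $i<j$, and $\sum(-1)^ie_i$ is a boundary. Then there is $e\in F_n$ with $d_ie=e_i$ for all $i$.

Fact (i) holds because the Moore complex $\bigcap_{i>0}\ker d_i$ computes homology. For (ii), the Kan property lets us subtract the faces of an element so that $e_i=0$ for $i>0$. Then $e_0$ is a null-homologous Moore cycle, hence a Moore boundary.

*Step 3: induction.* Suppose $\sigma_0,\dots,\sigma_{n-1}$ satisfy (3). Regard $\sigma_q$ as a section of the summand $\alpha=\mathrm{id}$ of $L^q_q$. Then (3) gives $\partial\sigma_q=\delta\sigma_{q-1}$. So $c=\delta\sigma_{n-1}$ satisfies $\partial c=0$ and $\delta c=0$. It defines a cocycle
$$[c]\in C^n(\mathcal G,\mathcal H_{n-1}).$$

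If $n=1$, then $[c]=0$ because the class of $\sigma_0$ is invariant. If $n\ge2$, Theorem 4(a) gives $[c]=\delta y$. By (4) and (i), the coherent subsheaf $\bigcap_i\ker d_i\subset E_{n-1}$ surjects onto $\mathcal H_{n-1}(L^{n-1})$. By (F1), $y$ lifts to a global section $z$ of this subsheaf. Replacing $\sigma_{n-1}$ by $\sigma_{n-1}-z$ preserves (3) and makes $[c]=0$.

By (4) and (ii), the linear equations (3) for $\sigma_n$ are now solvable in every stalk. By (F1), they have a global analytic solution. Each $\sigma_q$ is modified at most once, so the induction defines all of them.

*Step 4: symmetrization.* For a finite set $I$, transport $\sigma_{|I|-1}$ to $\mathcal G^I$ using each total order of $I$, and take the average. A uniformly distributed order on $I$ induces a uniformly distributed order on each subset. So these averages form a system, and its term on $M$ is $\sigma_0$. ∎

### Proof of Theorem 2

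Let $\sigma$ be given by Proposition 5.1, and put $I=[n]$. Fix an analytic $h_1>0$ in $\operatorname{Sym}^2A$.

It suffices to find **continuous** $h$ and $b$ such that $\sigma+\kappa(h)+\beta(b)$ is positive definite on $\mathcal G^I$. Indeed, by (F1) we can choose an analytic $\tilde b$ such that $\tilde b-b$ has norm at most $1$ with respect to $h_1$. Then $|\beta(\tilde b-b)_I|\le n\,\kappa(h_1)_I$. For any analytic $\tilde h\ge h+nh_1$, the analytic system $\sigma+\kappa(\tilde h)+\beta(\tilde b)$ is therefore positive definite on $\mathcal G^I$.

*Step 1: positivity over a set meeting all orbits.* Choose a closed set $C\subset M$ such that $\pi|_C$ is proper and $\pi(\operatorname{int}C)=X$. A union of compact sets with locally finite images in $X$ will do.

By properness of $\mathcal G$, the set of simplices in $\mathcal G^I$ with all vertices in $C$ is proper over $X$. By $(*)$ and compactness, $\sigma+\kappa((f\circ\pi)h_1)$ is positive definite on this set for a sufficiently large continuous function $f$ on $X$. Replace $\sigma$ by this continuous system.

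*Step 2: transport to arbitrary vertices.* Cover $M$ by open sets carrying continuous sections $k_\lambda$ of $t$ with $s\circ k_\lambda$ taking values in $C$. Let $(\theta_\lambda)$ be a subordinate partition of unity. Let $I'$ be a second copy of $I$.

Given $g\in\mathcal G^I$ and indices $(\lambda_i)_{i\in I}$, extend $g$ to $\mathcal G^{I\sqcup I'}$ by setting $g_{ii'}=k_{\lambda_i}(x_i)$. Write $\mathbb E$ for the average over these extensions with weights $\prod_i\theta_{\lambda_i}(x_i)$.

Let $\xi\in T_g^*\mathcal G^I$ and $\alpha_i=a_i^*\xi$. At each extension we have
$$dr_I^*\xi=\eta+\sum_{i\in I}\hat\alpha_i,\qquad \hat\alpha_i=\omega_{ii'}^*\alpha_i.$$
Here $\eta$ is killed by $a_i^*$ for all $i\in I$, so it is pulled back from $\mathcal G^{I'}$. The $\alpha_i$ do not depend on the extension.

Write $\sigma(\cdot,\cdot)$ for the bilinear form of $\sigma_{I\sqcup I'}$. Since $\sigma$ is a system, for $i\ne j$ we have
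$$\sigma(\hat\alpha_i,\hat\alpha_j)=R(g_{ij},g_{ii'},g_{jj'})(\alpha_i,\alpha_j),$$
with a continuous $R$ independent of $i$ and $j$. For an arrow $\gamma:y\to x$ define
$$b_\gamma=-\sum_{\lambda,\mu}\theta_\lambda(x)\theta_\mu(y)\,R(\gamma,k_\lambda(x),k_\mu(y)).$$
This cancels the averaged cross terms, so
$$(\sigma+\kappa(h)+\beta(b))_I(\xi)=\mathbb E\sum_{i\in I}\Big[\tfrac1{n+1}\sigma(\eta,\eta)+2\sigma(\eta,\hat\alpha_i)+\sigma(\hat\alpha_i,\hat\alpha_i)+h(\alpha_i)\Big].$$

The $i$-th bracket is a quadratic form in $(\eta,\alpha_i)$. It depends only on the restriction of the extended simplex to $I'\cup\{i\}$. The primed vertices lie in $C$. So, as $x_i$ ranges over a compact set, this restriction stays in a compact set, *wherever the other unprimed vertices are*.

By Step 1, the first term is positive definite in $\eta$. Hence a sufficiently large continuous $h$ makes every bracket positive definite. If $\xi\ne0$, then some pair $(\eta,\alpha_i)$ is nonzero at each extension, and the sum is positive. ∎

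### Proof of Theorem 1

Part (a) follows from Theorem 2 and Lemma 3.2.

For (b), we may assume that $S$ is closed, so that $(t,s):\mathcal G_S\to M\times M$ is proper. Choose a closed neighbourhood $\mathcal C$ of $\mathcal G_S$ on which $(t,s)$ is proper. It can be taken to be a union of compact sets with locally finite images in $M\times M$. Intersecting with its inverse, we may assume $\mathcal C=\mathcal C^{-1}$.

Apply Lemma 2.2 to
$$Z=\{(g,h)\in\mathcal C\times_M\mathcal C:\ gh\notin\operatorname{int}\mathcal C\}.$$
Shrink the resulting $M'$ so that its units lie in $\mathcal C$. Then $\mathcal C|_{M'}=(\operatorname{int}\mathcal C)|_{M'}$ is an open subgroupoid which contains $\mathcal G_S$ and is a proper groupoid. Apply (a) to it. ∎

## 6. Holomorphic extension

Let $\mathcal G^*$ be a holomorphic groupoid containing $\mathcal G$ as a closed analytic subgroupoid which is totally real of maximal dimension. A *full neighbourhood* is a restriction $\mathcal G^*|_N$, where $N$ is an open neighbourhood of $M$. Consider two properties.

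**(E)** Every analytic morphism from $\mathcal G$ to a holomorphic groupoid extends to a holomorphic morphism on a full neighbourhood.

**(N)** Every open subgroupoid containing $\mathcal G$ contains a full neighbourhood.

If two holomorphic morphisms agree on $\mathcal G$, the interior of their equalizer is an open subgroupoid containing $\mathcal G$. So (N) implies:

**(U)** Two holomorphic morphisms, defined on groupoid neighbourhoods of $\mathcal G$ and equal on $\mathcal G$, agree on a full neighbourhood.

A groupoid $\mathcal G^*$ with (E) and (U) is a *full holomorphic extension* in the sense of [FJ]. We prove Theorem 3 by constructing one with (E) and (N).

### Step 1: linear actions

Let $B$ be any $K$-invariant open subset of $V$, and put $\mathcal K=K_{\mathbb C}\ltimes V_{\mathbb C}$. Call a $K$-invariant open set $\Omega\subset V_{\mathbb C}$ *good* if:

- $\Omega\cap V=B$, and every component of $\Omega$ meets $B$;
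- whenever $\xi\in\mathfrak k$ and $z,e^{i\xi}z\in\Omega$, we have $e^{i\tau\xi}z\in\Omega$ for $0\le\tau\le1$.

The second condition is Heinzner's orbit convexity [He].

Every neighbourhood of $B$ contains a good one. To see this, take a union of small sets $\Omega(v,\epsilon_v)$, $v\in B$. Suppose $z$ and $e^{i\xi}z$ lie in two of these sets. They have the same image under $p$, so both lie in the set with the larger $\epsilon$. The function $\tau\mapsto|e^{i\tau\xi}z|^2$ is convex, since $i\xi$ is Hermitian. By (1), the whole path lies in that set. Finally discard the components which miss $B$.

Let $\Omega$ be good. By the polar decomposition $K_{\mathbb C}=K\exp(i\mathfrak k)$, every arrow of $\mathcal K|_\Omega$ is joined to $K\times\Omega$ within its source fibre. This has two consequences.

First, every component of $\mathcal K|_\Omega$ meets the real locus. The same holds for the space of composable pairs, since it is isomorphic to the space of pairs with a common source.

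Second, (N) holds. An open subgroupoid containing $K\times B$ contains $K\times\Omega$ for some good $\Omega$, by compactness of $K$. It is open and closed in each source fibre of $\mathcal K|_\Omega$, so it contains $\mathcal K|_\Omega$.

For (E), let $\phi:K\ltimes B\to\mathcal H$ be an analytic morphism. Extend it to a holomorphic map $\tilde\phi$ near $K\times B$, with base map $\phi_0$. Choose a good $\Omega$ such that $\tilde\phi$ is defined near $K\times\Omega$ and respects source, target and units there. For $\zeta\in\mathfrak k_{\mathbb C}$, consider the holomorphic vector field
$$(w,h)\mapsto\frac d{d\tau}\Big|_{0}\big(e^{\tau\zeta}w,\ \tilde\phi(e^{\tau\zeta},w)\,h\big)$$
on $\{(w,h)\in\Omega\times\mathcal H:\phi_0(w)=t(h)\}$.

This field is invariant under right translations, which are transitive on the fibres over $\Omega$. So its integral curves exist as long as their projections remain in $\Omega$. Let $E(\zeta,z)$ be the $\mathcal H$-component at time $1$ of the curve starting at $(z,1_{\phi_0(z)})$. The map $E$ is holomorphic, and it equals $\phi(e^\zeta,z)$ for real arguments. Define
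$$\phi^*(ke^{i\xi},z)=\tilde\phi(k,e^{i\xi}z)\,E(i\xi,z).$$
This is a real analytic map on all of $\mathcal K|_\Omega$ which respects source and target. It agrees with $\tilde\phi$ near $K\times B$, because $\tilde\phi$ is multiplicative near real composable pairs. By the first consequence above and the identity principle, $\phi^*$ is holomorphic and multiplicative everywhere.

### Step 2: the saturation of a slice

Fix a complexification $M_{\mathbb C}$ of $M$. Let $B$ be an invariant open subset of a slice and $U=\pi(B)$. Then $P=s^{-1}(B)$ is a principal $K$-bundle over $M_U$ via $t$. The submersion $f=s:P\to B$ satisfies $f(uk)=k^{-1}f(u)$. The map $[u,u']\mapsto uu'^{-1}$ identifies $(P\times_BP)/K$ with $\mathcal G|_{M_U}$.

By Lemma 2.1, $P$ extends to a holomorphic principal $K_{\mathbb C}$-bundle $P_{\mathbb C}$ over a neighbourhood of $M_U$. After shrinking this neighbourhood, $f$ extends to an equivariant holomorphic submersion $P_{\mathbb C}\to V_{\mathbb C}$. Put
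$$\mathcal G_U^*=(P_{\mathbb C}\times_{V_{\mathbb C}}P_{\mathbb C})/K_{\mathbb C}.$$
This is a closed holomorphic subgroupoid of the gauge groupoid of $P_{\mathbb C}$. It contains $\mathcal G|_{M_U}$ as a closed totally real subgroupoid of maximal dimension.

Extend the unit section $B\to P$ to a holomorphic section $e:\Omega\to P_{\mathbb C}$ of $f$. Then $j(k,z)=[e(kz)k,e(z)]$ defines a morphism $\mathcal K|_\Omega\to\mathcal G_U^*$ extending the inclusion of $K\ltimes B$.

Extend local analytic sections of $P$ to sections $u_a$ of $P_{\mathbb C}$ over open sets $N_a$ covering $M_U$, with $f_a=f\circ u_a$ taking values in $\Omega$. Put $\lambda_a=[u_a,e\circ f_a]$. Every arrow from $y\in N_b$ to $x\in N_a$ has the form
$$[u_a(x)k,u_b(y)]=\lambda_a(x)\,j(k,f_b(y))\,\lambda_b(y)^{-1},\tag{5}$$
where $k\in K_{\mathbb C}$ is unique and $kf_b(y)=f_a(x)$.

For (N), let $\mathcal V$ be an open subgroupoid containing $\mathcal G|_{M_U}$. By Step 1, $j^{-1}(\mathcal V)$ contains some $\mathcal K|_{\Omega'}$. Shrink the $N_a$ so that $f_a(N_a)\subset\Omega'$ and $\lambda_a(N_a)\subset\mathcal V$. By (5), $\mathcal V$ contains the restriction to $\bigcup N_a$.

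For (E), let $\phi$ be an analytic morphism. Let $\phi_B^*$ extend $\phi|_{K\ltimes B}$ as in Step 1, and let $\psi_a$ extend $\phi\circ\lambda_a$ holomorphically. Write $u_b=u_ak_{ab}$. By Lemma 2.1, we may assume that the products below are defined and that $\psi_b=\psi_a\,\phi_B^*(k_{ab},f_b)$ on $N_a\cap N_b$. Send the arrow (5) to
$$\psi_a(x)\,\phi_B^*(k,f_b(y))\,\psi_b(y)^{-1}.$$
This is independent of $a$ and $b$, and it defines a holomorphic morphism extending $\phi$.

The same arguments apply to the restriction of $\mathcal G_U^*$ near $M_{U'}$, for any open $U'\subset U$.

### Step 3: gluing

Cover $X$ by images $U_i$ of slices, and put $\mathcal G_i^*=\mathcal G_{U_i}^*$. Extend the map $\Phi\circ\pi$ of (2) holomorphically, shrinking $M_{\mathbb C}$, and let $q:M_{\mathbb C}\to\mathbb R^d$ be its real part. By the identity principle and (N), we may assume that $q\circ s=q\circ t$ on each $\mathcal G_i^*$.

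By (E), the identity of $\mathcal G|_{M_{U_i\cap U_j}}$ extends to a morphism $\psi_{ji}$ from a full neighbourhood in $\mathcal G_i^*$ to $\mathcal G_j^*$. After shrinking, it covers the identity of $M_{\mathbb C}$. Take $\psi_{ii}=\mathrm{id}$. By (U), $\psi_{kj}\psi_{ji}=\psi_{ki}$ over a neighbourhood of $M_{U_i\cap U_j\cap U_k}$.

Choose a locally finite family of open sets $O_i\subset\mathbb R^d$ covering $\Phi(X)$, with $\Phi^{-1}(\bar O_i)\subset U_i$. Put $T_i=q^{-1}(O_i)$. By Lemma 2.1, after shrinking $M_{\mathbb C}$:

- the $T_i$ cover $M_{\mathbb C}$, and $\mathcal G_i^*$ is defined over $T_i$;
- $\psi_{ji}$ is defined over $T_i\cap T_j$;
- the cocycle identities hold over all triple intersections.

Glue the $\mathcal G_i^*|_{T_i}$ to obtain $\mathcal G^*$. The map $q\circ s=q\circ t:\mathcal G^*\to\mathbb R^d$ is continuous, and the preimage of $O_i$ is exactly $\mathcal G_i^*|_{T_i}$. Hence $\mathcal G^*$ is Hausdorff, and composable arrows lie in a common piece. So $\mathcal G^*$ is a holomorphic groupoid. It contains $\mathcal G$ as a closed totally real subgroupoid of maximal dimension.

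Finally, take open sets $O_i'$ covering $\Phi(X)$ with $\bar O_i'\subset O_i$. Step 2 gives (E), (N) and (U) for each piece and each overlap. Apply Lemma 2.1 to the invariant sets $q^{-1}(O_i')$. For (E), the local extensions are then defined and compatible over one neighbourhood of $M$, so they glue. For (N), the given open subgroupoid then contains every piece over one neighbourhood of $M$. This proves Theorem 3. ∎

If $\mathcal G$ has connected source fibres, we may replace $\mathcal G^*$ by its source-connected component, which still satisfies (E) and (N). This matches the convention of [FJ].

**Corollary 6.** *An analytic Lie algebroid integrated by a proper source-connected Lie groupoid has an integrable holomorphic extension.*

*Proof.* A source-connected integration of an analytic algebroid is analytic [FJ, §6]. Apply Theorem 3. The Lie algebroid of the extension is a holomorphic extension of the given algebroid [FJ, §5]. ∎
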